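\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{theorem}{Main Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\oX}{\overline X}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Stability of plane monomial maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Favre's theorem on the algebraic stabilization of monomial maps of the plane. The obstruction comes down to a local remark on Newton polygons.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f$ be a dominant rational self-map of $\PP^2$, with topological degree $e$ and first dynamical degree $\lambda_1=\lim\deg(f^n)^{1/n}$. The degrees of the iterates are hard to follow when some iterate collapses a curve onto a point of indeterminacy, so one looks for another surface on which this does not happen. All surfaces below are complex and normal, and they are projective unless the context says otherwise.

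\begin{definition}[\cite{FS,Fa}]
A dominant rational map $\psi:X\dashrightarrow X$ is \emph{algebraically stable} (AS) if only countably many points have a forward orbit that meets the indeterminacy set $I(\psi)$.
\end{definition}

Birational maps of surfaces can always be made AS by blowing up \cite{DF}. Favre \cite{Fa} discovered that this fails for some of the monomial maps
\[
f_A(z,w)=(z^aw^b,z^cw^d),\qquad
A=\begin{bmatrix}a&b\\c&d\end{bmatrix}\in M(2,\ZZ),\quad \det A\neq0 .
\]
Let $\rho_1,\rho_2$ be the eigenvalues of $A$, with $|\rho_1|\ge|\rho_2|$. Then $\lambda_1=|\rho_1|$ and $e=|\rho_1\rho_2|$. When the eigenvalues are not real, we write them as $\rho\exp(\pm2i\pi\theta)$. Given a dominant map $\pi:X\dashrightarrow\PP^2$, a \emph{lift} of $f_A$ is a rational self-map $\psi$ of $X$ with $\pi\circ\psi=f_A\circ\pi$.

\begin{theorem}\leavevmode
\begin{itemize}
\item Suppose that the spectrum of $A$ is real, or that $\theta$ is rational. There are a sequence of blow-ups $\oX\to\PP^2$ and a finite ramified cover $h:X\to\oX$ such that $f_A$ lifts to AS maps of both $\oX$ and $X$.

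-- If some power of $A$ is scalar, in particular if $\theta$ is rational, the lift to $\oX$ can be made holomorphic.

-- If no power of $A$ is scalar, $X$ can be made smooth.

\item Suppose that $\theta$ is irrational. Let $X$ be a surface, and let $\pi:X\dashrightarrow\PP^2$ be either a birational map or a surjective morphism. Then no lift of $f_A$ to $X$ is AS.
\end{itemize}
\end{theorem}

\begin{remark}
This is the main theorem of \cite{Fa}, with the question of smoothness made explicit. As in the proof given there, the blow-ups are toric and may be weighted, so $\oX$ may be singular. Favre's statement does not say that $X$ is smooth. His proof claims this for real spectrum, by an argument in which Jonsson and Wulcan \cite{JW} found a gap. We prove the claim when no power of $A$ is scalar. Without that restriction it is false: Section~\ref{s:ex} gives two matrices, one with real spectrum and one with $\theta=1/4$, for which neither $X$ nor $\oX$ can be smooth.
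\end{remark}

The main simplification concerns irrational $\theta$. The mechanism is Favre's: a boundary curve falls into a corner, and the rotation turns this corner into a point of indeterminacy. He observes it on toric surfaces. He then reduces to that case by studying the critical values of $\pi$, the invariant curves of $f_A$, the covers of the torus and a minimal model of $X$.

Two other routes are known. Diller and Lin \cite[Theorem F]{DL} treat smooth birational models, for a wider class of maps, through the poles of an invariant two-form. Hasselblatt--Propp \cite{HP} and Bedford--Kim \cite{BK} use the Skolem--Mahler--Lech theorem to show that $\deg(f_A^n)$ satisfies no linear recurrence (see also \cite{Ng}); this excludes smooth AS surfaces with a morphism onto $\PP^2$. We instead find the corner directly in local coordinates and apply one lemma on Newton polygons. This handles covers and arbitrary birational models together, singular ones included. It needs no description of $X$ and no action on cohomology.

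For the existence of stable models we keep the invariant cones of \cite{Fa}. Lemmas~\ref{l:crit} and~\ref{l:traps} are condensed forms of arguments of \cite{JW}, whose Theorem~C gives a smooth model without any cover in many cases. What we add is the choice of lattice in Section~\ref{s:hyp}, which closes the gap mentioned above.

Section~\ref{s:toric} contains the toric preliminaries, and Sections~\ref{s:hyp} and~\ref{s:eq} prove the theorem. The examples of Section~\ref{s:ex} are not used in the proof.

\section{Toric surfaces and invariant arcs}\label{s:toric}

We use the following standard facts \cite[Chapters 1 and 2]{Fu}. A fan in a lattice $N$ of rank two defines a toric surface. It is smooth if and only if each two-dimensional cone is generated by a basis of $N$, and every rational cone can be subdivided into such cones. A lattice map sending each cone of one fan into a cone of another induces a morphism. Passing to a sublattice of finite index, with the same fan, gives a finite ramified cover.

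The matrix $A$ acts on the circle $L=\PP^1(\RR)$ of lines in $\RR^2$. Let $\Sigma\subset L$ be a finite set of rational points containing
\[
S=\{[1:0],\,[0:1],\,[1:1]\}.
\]
It cuts $L$ into closed arcs, which we call \emph{cells}. Its lines cut $\RR^2$ into the cones of a complete fan, with two opposite cones over each cell. Let $\oX$ be the surface of this fan in $\ZZ^2$. The fan refines that of $\PP^2$, and adding the new rays one at a time presents $\oX\to\PP^2$ as a sequence of weighted blow-ups.

Let $N\subset\ZZ^2$ be a sublattice of finite index with $AN\subset N$. The same fan in $N$ gives a finite cover $h:X\to\oX$, and $A$ induces lifts of $f_A$ to $\oX$ and $X$. Call an arc \emph{regular} if its two ends are spanned by the vectors of a basis of $N$. If all cells are regular, then $X$ is smooth.

\begin{lemma}\label{l:crit}
Let $U$ be a union of cells, each of which is mapped by $A$ into a cell of $U$. If $A\Sigma\subset\Sigma\cup U$, then both lifts are AS. If $U=L$, they are holomorphic.
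\end{lemma}

\begin{proof}
The origin, all the rays, and the cones over $U$ form a subfan, and $A$ sends each of its cones into one of its cones. So each lift restricts to a holomorphic self-map of the corresponding open set. The complement of this set is finite, and it is empty if $U=L$.
\end{proof}

A \emph{trap} for $A$ is a closed arc $U$ with $AU\subset U$ that is either regular or the union of two regular arcs meeting at a fixed point of $A$. The ends of these regular arcs are its \emph{vertices}, and we require every point of $S\cap U$ to be a vertex. In a trap with two halves, $A$ maps each half into a half.

\begin{lemma}\label{l:traps}
Let $U$ be a trap for $A$ and $V$ a trap for $A^{-1}$, with disjoint interiors. Suppose that $U\cup A^nV=L$ for some $n\geq 0$. Then $\Sigma$ can be chosen so that $X$ is smooth and both lifts are AS.
\end{lemma}

\begin{proof}
The sets $W_j=U\cup A^jV$ increase from $W_0=U\cup V$ to $W_n=L$. At stage $0$, mark the vertices of $U$ and $V$. At stage $j=1,\dots,n$, consider the closure of $W_j\setminus W_{j-1}$, a finite union of arcs with rational ends. In it, mark these ends, the points of $S$, and the images under $A$ of points marked at earlier stages. Then mark further points so as to cut it into regular arcs. The set $\Sigma$ of all marked points contains $S$, and its cells are regular.

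By Lemma~\ref{l:crit}, it remains to check that $Ax\in\Sigma\cup U$ for each $x\in\Sigma$. This is clear if $x\in U$ or if $x$ is fixed. Any other point $x$ marked at stage $j\ge0$ is not interior to $A^{j-1}V$, so $Ax$ is not interior to $A^jV$. Thus either $Ax\in U$, or $Ax$ lies in the closure of $L\setminus W_j$ and is marked at a later stage.
\end{proof}

\section{The case $\lambda_1^2>e$}\label{s:hyp}

Here $|\rho_1|>|\rho_2|$, so the eigenvalues are real.

\begin{proposition}
One can choose $N$ and $\Sigma$ so that $X$ is smooth and the lifts of $f_A$ to $\oX$ and $X$ are AS.
\end{proposition}

\begin{proof}
Let $x$ be the slope in a basis of eigenvectors. Then $A$ acts on $L$ by $x\mapsto\kappa x$, where $\kappa=\rho_2/\rho_1$ and $0<|\kappa|<1$. By Lemma~\ref{l:traps}, it suffices to find $N$ and disjoint neighbourhoods $U$ of $0$ and $V$ of $\infty$ that are traps for $A$ and $A^{-1}$ respectively.

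\smallskip
(a) \emph{$\kappa>0$.} Take $N=\ZZ^2$ and a fine subdivision of $L$ into regular arcs, with $S$ among the division points. Let $U$ be the union of the arcs containing $0$, and $V$ the union of those containing $\infty$.

\smallskip
(b) \emph{$\kappa<0$ and the eigenvalues are rational}, hence integers. Choose the eigenvectors in $\ZZ^2$, and let $N$ be the lattice they generate. Take $U=\{|x|\le1/k\}$ and $V=\{|x|\ge k\}$ for a large integer $k$.

\smallskip
(c) \emph{$\kappa<0$ and the eigenvalues are irrational.} Take $N=\ZZ v+\ZZ Av$ for a nonzero $v\in\ZZ^2$, and scale $x$ so that $v$ has slope $1$. By Cayley--Hamilton, $AN\subset N$, and $A^{-1}v$ is parallel to $v'=(\tr A)v-Av$. Both $(v,Av)$ and $(v,v')$ are bases of $N$. So the arcs
\[
U_0=\{\kappa\le x\le1\},\qquad V_0=\{\kappa\le1/x\le1\}
\]
are regular, and they satisfy $AU_0\subset U_0$ and $A^{-1}V_0\subset V_0$.

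We now shrink them. The positive integer $d=(\rho_1-\rho_2)^2$ is not a square, so Pell's equation $p^2-dq^2=1$ has a solution in positive integers. The matrix $E=pI+q(2A-(\tr A)I)$ has eigenvalues $p\pm q\sqrt d$. It is therefore an automorphism of $N$, and it commutes with $A$. After inverting it if necessary, it acts by $x\mapsto\varepsilon x$ with $0<\varepsilon<1$. For large $k$ the arcs $U=E^kU_0$ and $V=E^{-k}V_0$ are disjoint. They also miss $S$, because the eigenlines are irrational. These are the required traps.
\end{proof}

\begin{remark}
Lemma~\ref{l:traps} and the three cases serve only to make $X$ smooth. If singularities are allowed, take $h=\mathrm{id}$ and any small arc $U$ around $0$ with rational ends and $AU\subset U$. Let $\Sigma$ consist of $S$ and of those points of the forward orbit of $S\cup\partial U$ that are not interior to $U$. This set is finite, and Lemma~\ref{l:crit} applies at once.
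\end{remark}

\section{The case $\lambda_1^2=e$}\label{s:eq}

When $|\rho_1|=|\rho_2|$ there are three possibilities.

\medskip
\noindent(1) \emph{Some power of $A$ is scalar.} This covers scalar $A$, the case $\rho_1=-\rho_2$, and rational $\theta$. The set $\Sigma=\bigcup_{j\ge0}A^jS$ is finite, and $A$ permutes its cells. By Lemma~\ref{l:crit}, the lift to $X=\oX$ is holomorphic.

\medskip
\noindent(2) \emph{$A$ is not diagonalizable.} Its eigenline is rational. Hence $A$ acts on the slope in a suitable basis of $N=\ZZ^2$ by $x\mapsto x+c$, with $c>0$. Apply Lemma~\ref{l:traps} to $U=[k,+\infty]$ and $V=[-\infty,-k]$ for a large integer $k$.

\medskip
\noindent(3) \emph{$\theta$ is irrational.} Then $A$ acts on the rays of $\RR^2$ as an irrational rotation, up to linear conjugacy. Write $T=(\CC^*)^2$ and $\chi^m=z^{m_1}w^{m_2}$. Note that $f_A\circ f_B=f_{AB}$ and $\chi^m\circ f_B=\chi^{B^tm}$.

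\begin{lemma}\label{l:newton}
For every nonconstant rational map $P:T\dashrightarrow\PP^r$ there is a nonzero $u\in\RR^2$ with the following property. If $B\in M(2,\ZZ)$ has nonzero determinant and $u\in B(\RR_{>0}^2)$, then $P\circ f_B$ is not holomorphic at the origin of $\CC^2$.
\end{lemma}

\begin{proof}
Represent $P$ by a vector of coprime Laurent polynomials $\sum_{m\in M}a_m\chi^m$, with $a_m\in\CC^{r+1}\setminus\{0\}$. This vector has finitely many zeros in $T$. Since $P$ is nonconstant, the convex hull of $M$ is a polygon or a segment. Let $u$ be an inner normal to an edge, so that $\langle m,u\rangle$ attains its minimum on $M$ at least twice.

The map $P\circ f_B$ is represented by
\[
Q=\sum_{m\in M}a_m\chi^{B^tm-m_0},
\]
where $m_0$ is chosen so that $Q$ is a polynomial vector divisible by neither $z$ nor $w$. As $f_B:T\to T$ is finite, $Q$ has finitely many zeros in $\CC^2$. So if $P\circ f_B$ is holomorphic at the origin, then $Q(0)\ne0$. The linear form $\langle\cdot,B^{-1}u\rangle$ has positive coefficients, so it then attains its minimum on the exponents of $Q$ only at $(0,0)$. But its value at $B^tm-m_0$ is $\langle m,u\rangle$ plus a constant. This contradicts the choice of $u$.
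\end{proof}

Let $\pi:X\dashrightarrow\PP^2$ be as in the theorem, and suppose that a lift $\psi$ is AS. There is a nonconstant rational map $P:T\dashrightarrow\PP^r$ such that $P\circ\pi$ is a morphism. Indeed, take the inclusion $T\subset\PP^2$ if $\pi$ is a morphism, and $\pi^{-1}$ followed by a projective embedding of $X$ if $\pi$ is birational.

View $z$ and $w$ as rational functions on $X$. Let $\mu:Y\to X$ be a resolution on which their zeros and poles form a curve with simple normal crossings. For an irreducible curve $D$ in $X$ or $Y$, put $v_D=(\ord_Dz,\ord_Dw)$. Only finitely many of these vectors are nonzero. Choose a curve $C\subset X$ along which $z$ vanishes. The lines $\RR A^nv_C$ are pairwise distinct, so we can fix $n$ such that $A^nv_C$ is not a real multiple of any $v_D$ with $D\subset Y$.

Since $C$ is uncountable and $\psi$ is AS, there is a point $x\in C$ whose orbit avoids $I(\psi)$ and at which $g=\mu^{-1}\circ\psi^n$ is holomorphic. In suitable local coordinates $(s,t)$ centred at $y=g(x)$,
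\[
z=\varepsilon_1s^\alpha t^\beta,\qquad w=\varepsilon_2s^\gamma t^\delta,
\]
where $\varepsilon_1,\varepsilon_2$ are units. Each column of $B=\left[\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right]$ is zero or one of the $v_D$. Taking orders along $C$ in the identity $f_{A^n}\circ\pi=\pi\circ\mu\circ g$ gives
\[
A^nv_C=B\begin{pmatrix}\ord_C(s\circ g)\\ \ord_C(t\circ g)\end{pmatrix}.
\]
By the choice of $n$, this forces $\det B\ne0$. We can therefore absorb the units: replace $(s,t)$ by $(s\exp\eta_1,\,t\exp\eta_2)$, where $B\eta=(\log\varepsilon_1,\log\varepsilon_2)$. In the new coordinates $\pi\circ\mu=f_B$, and so
\[
P\circ f_{A^kB}=(P\circ\pi)\circ\psi^k\circ\mu\qquad\text{for all }k\ge0 .
\]
The right-hand side is holomorphic at $y$, because the orbit of $\mu(y)=\psi^n(x)$ avoids $I(\psi)$. But the open cones $A^kB(\RR_{>0}^2)$, $k\geq0$, cover $\RR^2\setminus\{0\}$, since the rotation is irrational. One of them contains the vector $u$ of Lemma~\ref{l:newton}, a contradiction. This completes the proof of the Main Theorem.\qed

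\section{Two examples}\label{s:ex}

Examples in \cite{Fa} and \cite{JW} show that refining a fan need not yield a smooth stable surface. For the two matrices below, covers do not help either. The upper sign gives $\theta=1/4$, and the lower sign gives the real spectrum $\{\pm\sqrt5\}$. In both cases $A^4=25I$.

\begin{proposition}
Let $A=\left[\begin{smallmatrix}0&\pm5\\-1&0\end{smallmatrix}\right]$, and let $\pi:X\to\PP^2$ be a surjective morphism from a smooth surface. Then no lift $\psi$ of $f_A$ to $X$ is AS.
\end{proposition}

\begin{proof}
We first show that the cover is toric. Let $p:Z\to T$ be the normalization of $T$ in $\CC(X)$, and let $R$ be its ramification divisor. The lift $\psi$ induces a finite self-map of $Z$ of degree $5$. Since $p\circ\psi^4=f_A^4\circ p$ and $f_A$ is \'etale on $T$, we have $(\psi^4)^*R\le R$. Pushing forward by $p\circ\psi^4$ gives
\[
625\,p_*R\le(f_A^4)_*\,p_*R .
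\]
Pushforward by $f_A^4=(z^{25},w^{25})$ multiplies the degree of a plane curve by $25$, so $R=0$. By purity of the branch locus, $p$ is \'etale. Hence $Z$ is the torus of a sublattice $N\subset\ZZ^2$ with $AN\subset N$, and $\psi$ is the map induced by $A$ followed by a translation.

The normalization of $\PP^2$ in $\CC(X)$ is thus toric. Being smooth, $X$ is obtained from its minimal resolution by blowing up points. Performing the blow-ups of torus-fixed points first, we get a birational morphism $X\to X_1$ onto a smooth toric surface, which is an isomorphism near the fixed points of $X_1$. The fan $\Delta$ of $X_1$ refines that of $\PP^2$.

Suppose that $\psi$ is AS. If $A$ sent a ray of $\Delta$ into the interior of a two-dimensional cone, $\psi$ would contract the corresponding curve of $X$. By stability $\psi^4$ would contract it too, which is impossible because $A^4$ fixes every ray. So $A$ permutes the rays of $\Delta$.

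Let $u_1,\dots,u_n\in N$ be the primitive generators of the rays, in cyclic order. By \cite[\S2.5]{Fu}, there are integers $b_i$ with
\[
u_{i-1}+u_{i+1}=b_iu_i,\qquad \sum_i b_i=3n-12 .
\]
The orbits of the three rays of $\PP^2$ contain the four half-axes, the ray through $(-1,-1)$, and the ray through $(1,1)$ or $(5,1)$. Hence two adjacent cones of $\Delta$ together span less than a half-plane, and every $b_i$ is positive.

Write $Au_i=c_iu_{\sigma(i)}$, where $\sigma$ is a permutation and the $c_i$ are positive integers. Taking determinants gives $c_ic_{i+1}=5$, so the $c_i$ alternate between $1$ and $5$. Applying $A$ to the relation that defines $b_i$ then gives $b_{\sigma(i)}=5b_i$ or $b_i=5b_{\sigma(i)}$. Therefore $b_i+b_{\sigma(i)}\ge6$ for all $i$, and $\sum_ib_i\ge3n$, a contradiction.
\end{proof}

For these matrices $\oX$ cannot be smooth either, even if stability is required only on $X$. Indeed, a rational map on $\oX$ is holomorphic at $h(x)$ as soon as its composition with the finite cover $h$ is holomorphic at $x$. So stability descends from $X$ to $\oX$, and the proposition applies to $\oX$.

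\begin{thebibliography}{JW}

\bibitem[BK]{BK} E.~Bedford and K.~Kim, \emph{Linear recurrences in the degree sequences of monomial mappings}, Ergodic Theory Dynam. Systems \textbf{28} (2008); arXiv:0710.1642.

\bibitem[DF]{DF} J.~Diller and C.~Favre, \emph{Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. \textbf{123} (2001), 1135--1169.

\bibitem[DL]{DL} J.~Diller and J.-L.~Lin, \emph{Rational surface maps with invariant meromorphic two-forms}, Math. Ann. \textbf{364} (2016); arXiv:1308.2567.

\bibitem[Fa]{Fa} C.~Favre, \emph{Les applications monomiales en deux dimensions}, Michigan Math. J. \textbf{51} (2003), 467--475; arXiv:math/0210025.

\bibitem[FS]{FS} J.~E.~Forn\ae ss and N.~Sibony, \emph{Complex dynamics in higher dimension, II}, Ann. of Math. Stud. \textbf{137}, Princeton Univ. Press, 1995, 135--182.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Stud. \textbf{131}, Princeton Univ. Press, 1993.

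\bibitem[HP]{HP} B.~Hasselblatt and J.~Propp, \emph{Degree-growth of monomial maps}, Ergodic Theory Dynam. Systems \textbf{27} (2007); arXiv:math/0604521.

\bibitem[JW]{JW} M.~Jonsson and E.~Wulcan, \emph{Stabilization of monomial maps}, Michigan Math. J. \textbf{60} (2011), 629--660; arXiv:1001.3938.

\bibitem[Ng]{Ng} Q.-K.~Nguyen, \emph{On the generating series of the degree sequence}, arXiv:2510.06142.

\end{thebibliography}

\end{document}
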